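\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\p}[1]{\mathbb{P}^{#1}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\inhom}{\mathcal{H}\mathit{om}}
\newcommand{\inext}{\mathcal{E}\mathit{xt}}
\newcommand{\intor}{\mathcal{T}\!\mathit{or}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Boundary divisors by first order smoothing]{Boundary divisors of the instanton moduli space by first order smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

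\begin{abstract}
Let $\cali(n)$ be the moduli space of rank $2$ instanton bundles of charge $n$ on $\p3$. Jardim, Markushevich and Tikhomirov proved that its boundary in the Gieseker--Maruyama scheme $\calm(n)$ contains $n$ irreducible divisors. Their generic points are smooth points of $\calm(n)$, and represent instanton sheaves singular along rational curves of degrees $1,\dots,n$.

We give a short proof of this theorem, with no induction and no degeneration of the curve. Each of these sheaves is locally the cokernel of a vector $(x,y,0)$. The computation showing that the sheaf is unobstructed also yields a deformation in which the last entry becomes a unit times the parameter, and the nearby sheaves are then locally free.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{instanton bundle of charge $n\ge1$} is a rank $2$ vector bundle $E$ on $\p3$ such that
$$ c_1(E)=0,\qquad c_2(E)=n,\qquad h^0(E(-1))=h^1(E(-2))=0. $$
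These bundles are $\mu$-stable. They form an open subset $\cali(n)$ of the projective moduli scheme $\calm(n)$ of semistable rank $2$ sheaves with $(c_1,c_2,c_3)=(0,n,0)$. As in \cite{JMT}, two theorems about them are taken as known:
\begin{itemize}
\item[(A)] $\cali(n)$ is irreducible of dimension $8n-3$ \cite{T1,T2};
\item[(B)] $H^2(E^\vee\otimes E)=0$ for every instanton bundle $E$; equivalently, the scheme $\cali(n)$ is smooth of dimension $8n-3$ \cite{JV}.
\end{itemize}

The boundary $\partial\cali(n):=\overline{\cali(n)}\setminus\cali(n)$, with the closure taken in $\calm(n)$, was first studied for small charge: see \cite{B} for $n=1$, \cite{NT} for $n=2$ and \cite{P1} for $n=3$. Some of its points are \emph{instanton sheaves}, that is, torsion free sheaves $F$ with $c_1(F)=0$ and
$$ h^0(F(-1))=h^1(F(-2))=h^2(F(-2))=h^3(F(-3))=0. $$

For arbitrary $n$, Jardim, Markushevich and Tikhomirov \cite{JMT} proved that $\partial\cali(n)$ contains $n$ irreducible divisors $\overline{\cald(m,n)}$ of $\overline{\cali(n)}$, where $1\le m\le n$. The generic point of $\overline{\cald(m,n)}$ is a smooth point of $\calm(n)$, and represents an instanton sheaf singular along a smooth rational curve $\Gamma$ of degree $m$. The hard part is the inclusion $\cald(m,n)\subset\overline{\cali(n)}$ \cite[Theorem 7.8]{JMT}. It is obtained there by induction on $m$, starting from limits of 't~Hooft bundles. Each step passes through several families of sheaves singular along reducible curves, which need their own proofs of stability and unobstructedness. The theorem has been used since, for instance in \cite{JMaT}, but we know of no other proof.

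The purpose of this paper is to prove it directly (Theorem \ref{main}). Near a point of $\Gamma=\{x=y=0\}$, a sheaf $F$ from $\cald(m,n)$ is the cokernel of $(x,y,0):\calo\to\calo^{\oplus3}$. The cokernel of $(x,y,t)$ is locally free for $t\ne0$, so we only need to perturb the third entry at all points of $\Gamma$ at once. To first order, this perturbation is measured by the map $\sigma$ in an exact sequence
$$ 0\to N_{\Gamma/\p3}\to\inext^1(F,F)\xrightarrow{\ \sigma\ }\calo_\Gamma\to0 . $$
Since $H^1(N_{\Gamma/\p3})$ and $H^2(\inhom(F,F))$ vanish, the section $1$ of $\calo_\Gamma$ lifts to $\Ext^1(F,F)$. Any deformation of $F$ in this direction is a smoothing. The argument needs no hypothesis on the splitting types of $N_{\Gamma/\p3}$ and $F^{\vee\vee}|_\Gamma$, so it also covers the special curves excluded from $\cald(m,n)$.

Several ingredients come from earlier work. The construction of the sheaves and the idea of the stability proof are those of \cite{JMT}. For general $\Gamma$, the sheaf $\inext^1(F,F)$ is computed in the proof of \cite[Proposition 6.5]{JMT}, where it serves to count dimensions. What we add is the use of its quotient $\calo_\Gamma$ to smooth $F$. Lifting a local smoothing through the local-to-global spectral sequence is a classical device, applied to sheaves on surfaces by Artamkin \cite{A}. On threefolds, Perrin \cite{P2} found necessary conditions for smoothability that are closely related to the sequence above; see Remark \ref{perrin}. Transforms along lines have been smoothed on other threefolds by a different method, which examines the double dual of a general deformation and compares dimensions; see for example \cite{F,AM}.

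Section \ref{transforms} introduces the sheaves and proves their stability, and Section \ref{exts} computes their Ext's. Section \ref{family} shows that they form an irreducible family of dimension $8n-4$. In Section \ref{limits} we smooth them and deduce the theorem. No result of \cite{JMT} is used.

We work over $\CC$ and write $\calo=\calo_{\p3}$. Sheaves on a curve in $\p3$ are identified with their direct images. We regard $\calo^{\oplus2}$ as the only instanton bundle of charge $0$, so that $\cali(0)$ is a point and (B) remains true.

\section{Elementary transforms along rational curves}\label{transforms}

Fix integers $1\le m\le n$. Let $E$ be an instanton bundle of charge $n-m$. Let $\Gamma\subset\p3$ be a smooth rational curve of degree $m$, with normal bundle $N$, and let $Q$ be the line bundle of degree $2m-1$ on $\Gamma$. A surjection $\varphi:E\to Q$ defines an \emph{elementary transform} $F$ of $E$ by the exact sequence
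\begin{equation}\label{def}
0\to F\to E\xrightarrow{\ \varphi\ }Q\to0 .
\end{equation}
This notation is kept throughout. Since $\deg N=4m-2$, we have $\det N\simeq Q^2$.

Near a point of $\Gamma$, write $I_\Gamma=(x,y)$ and choose a frame $e_1,e_2$ of $E$ with $\varphi(e_2)=0$. Then $F=I_\Gamma e_1\oplus\calo e_2$, and the generators $ye_1,\,-xe_1,\,e_2$ give a local resolution
\begin{equation}\label{local}
0\to\calo\xrightarrow{\ (x,y,0)\ }\calo^{\oplus3}\to F\to0 .
\end{equation}
In particular, $F$ fails to be locally free exactly along $\Gamma$. As $\Gamma$ has codimension $2$, we have $F^{\vee\vee}=E$.

\begin{lemma}\label{stable}
$F$ is a stable instanton sheaf, and $[F]\in\calm(n)$.
\end{lemma}

\begin{proof}
The line bundle $Q(-2)$ has degree $-1$, so it has no cohomology. The instanton vanishings, which all hold for $E$ by Serre duality, therefore pass to $F$ by \eqref{def}. Also $\chi(Q(l))=m(l+2)$, whence $\chi(F(l))=2\chi(\calo(l))-n(l+2)$. This means that $F$ has Chern classes $(0,n,0)$.

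If $m<n$, then $E$ is $\mu$-stable, and hence so is $F$. Let $m=n$, so that $E=\calo^{\oplus2}$. The two components of $\varphi$ generate a line bundle of positive degree, so they are linearly independent. A rank $1$ subsheaf $G\subset F$ has $c_1(G)\le0$, and can destabilize only if $G^{\vee\vee}\simeq\calo$. In that case $\varphi$ restricts to a nonzero map $G^{\vee\vee}\simeq\calo\to Q$, whose kernel is $I_\Gamma$. Thus $G\subset I_\Gamma$, and for $l\gg0$
$$ \chi(G(l))\le\chi(\calo(l))-(nl+1)<\tfrac12\chi(F(l)). \qedhere $$
\end{proof}

\section{Local and global Ext's}\label{exts}

As $\det E$ is trivial, the kernel of $E|_\Gamma\to Q$ is $Q^{-1}$. Hence $E^\vee\otimes Q$ is an extension of $Q^2$ by $\calo_\Gamma$, and
\begin{equation}\label{h1}
H^1(E^\vee\otimes Q)=0 .
\end{equation}
The resolution \eqref{local} shows that $\inext^q(F,F)=0$ for $q\ge2$, and locally identifies
\begin{equation}\label{coords}
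\inext^1(F,F)=F/(x,y)F=\calo_\Gamma^{\oplus3}.
\end{equation}

\begin{lemma}\label{sigma}
There is an exact sequence
$$ 0\to N\to\inext^1(F,F)\xrightarrow{\ \sigma\ }\calo_\Gamma\to0 $$
in which $\sigma$ is, in terms of \eqref{coords}, a unit times the third coordinate.
\end{lemma}

\begin{proof}
By \eqref{local}, the natural map $\inext^1(F,\calo)\otimes F\to\inext^1(F,F)$ is an isomorphism. By \eqref{def},
$$ \inext^1(F,\calo)\simeq\inext^2(Q,\calo)\simeq\det N\otimes Q^{-1}\simeq Q . $$
So $\inext^1(F,F)\simeq Q\otimes F|_\Gamma$. Restricting \eqref{def} to $\Gamma$ and using $\intor_1(Q,\calo_\Gamma)\simeq N^\vee\otimes Q$, we get
$$ 0\to N^\vee\otimes Q\to F|_\Gamma\to Q^{-1}\to0 . $$
The surjection here is induced by $F\subset E$. It kills $ye_1$ and $-xe_1$, and takes $e_2$ to a generator. Now tensor with $Q$, noting that $N^\vee\otimes Q^2\simeq N^\vee\otimes\det N\simeq N$.
\end{proof}

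\begin{proposition}\label{xi}
We have $\Ext^2(F,F)=0$, and there is a class $\xi\in\Ext^1(F,F)$ whose image in $H^0(\inext^1(F,F))$ is sent to $1$ by $\sigma$.
\end{proposition}

\begin{proof}
Tensoring \eqref{def} with $E^\vee$ and using \eqref{h1} and (B), we find $H^2(E^\vee\otimes F)=0$. The restriction map $E^\vee\otimes F\to\inhom(F,F)$ is injective, with cokernel supported on $\Gamma$. Hence $H^2(\inhom(F,F))=0$.

The bundle $N$ is a quotient of $T_{\p3}|_\Gamma$, so it is globally generated and $H^1(N)=0$. By Lemma \ref{sigma}, $H^1(\inext^1(F,F))=0$ and the section $1$ of $\calo_\Gamma$ lifts to $\inext^1(F,F)$. Both claims now follow from the local-to-global exact sequence
\begin{multline*}
\Ext^1(F,F)\to H^0(\inext^1(F,F))\to H^2(\inhom(F,F))\\
\to\Ext^2(F,F)\to H^1(\inext^1(F,F)). \qedhere
\end{multline*}
\end{proof}

\section{Irreducibility and dimension of $\overline{\cald(m,n)}$}\label{family}

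Let $\calt(m,n)\subset\calm(n)$ be the set of classes of all the sheaves $F$ in \eqref{def}. The set $\cald(m,n)$ of \cite{JMT} is the subset on which $E|_\Gamma$ is trivial and, if $m\ne2$, $N\simeq Q^{\oplus2}$. For $m\ne 2$, the last condition holds on a dense open set of smooth rational curves of degree $m$; this is clear for lines, and for $m\ge3$ see \cite{EV}.

\begin{proposition}\label{dim}
The sets $\cald(m,n)$ and $\calt(m,n)$ are constructible and have the same closure, which is irreducible of dimension $8n-4$.
\end{proposition}

\begin{proof}
Put $k=n-m$. For $k>0$, let $R$ be the preimage of $\cali(k)$ in the Quot scheme from which $\calm(k)$ is constructed. It carries a family of bundles $\{E_r\}_{r\in R}$, and is a principal $PGL$-bundle over $\cali(k)$ \cite[Corollary 4.3.5]{HL}. For $k=0$, let $R$ be a point. By (A), $R$ is irreducible. Denote by $d$ the dimension of the fibers of $R\to\cali(k)$.

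Let $U\subset\p{4m+3}$ be the open set of morphisms $f:\p1\to\p3$ of degree $m$. Two open conditions on $(r,f)\in R\times U$ are:
\begin{itemize}
\item[(a)] $f$ is an embedding, with normal bundle $\calo_{\p1}(2m-1)^{\oplus2}$ if $m\ne2$;
\item[(b)] $f^*E_r$ is trivial.
\end{itemize}
We have just recalled that (a) can be satisfied. So can (b): by the Grauert--M\"ulich theorem \cite[Theorem 3.0.1]{HL}, a $\mu$-semistable rank $2$ bundle with $c_1=0$ is trivial on a general line, and we may take for $f$ an $m$-fold cover of that line. Since $R\times U$ is irreducible, both conditions hold on a dense open set $B^*$.

This set lies in the open set $B$ where $f$ is an embedding and
$$ H^1\big(f^*E_r^\vee\otimes\calo_{\p1}(2m-1)\big)=0. $$
Over $B$, the spaces $\Hom(f^*E_r,\calo_{\p1}(2m-1))$ form a vector bundle of rank $4m$. The surjective homomorphisms make up an open subset $P$ of its total space, which meets every fiber over $B^*$. Thus $P$ is irreducible, and
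$$ \dim P=(\dim\cali(k)+d)+(4m+3)+4m. $$
The maps $E_r\to f_*\calo_{\p1}(2m-1)$ fit into a surjection of $P$-flat sheaves on $P\times\p3$. Its kernel is flat over $P$, and by Lemma \ref{stable} defines a morphism $\pi:P\to\calm(n)$. By \eqref{h1}, the image of $\pi$ is all of $\calt(m,n)$. The dense open part of $P$ over $B^*$ has image $\cald(m,n)$. Only the dimension remains to be found.

The sheaf $F$ determines $E=F^{\vee\vee}$ and $\Gamma$, and it determines $\varphi$ up to $\Aut E$. The group $\Aut E$ acts freely on surjections: for $k>0$ it is $\CC^*$, and for $k=0$ it is $GL_2$ and the components of $\varphi$ are independent. The choices of $r$ and $f$ contribute $d$ and $3$ parameters, so all nonempty fibers of $\pi$ have dimension $d+3+\dim\Aut E$. Finally, $\dim\cali(k)-\dim\Aut E=8k-4$, both for $k>0$ and for $k=0$. The image of $\pi$ therefore has dimension $8k-4+8m=8n-4$.
\end{proof}

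\section{Elementary transforms as limits of instanton bundles}\label{limits}

We first recall why the class $\xi$ of Proposition \ref{xi} comes from an algebraic family. Write $F=H/K$, where $H=H^0(F(l))\otimes\calo(-l)$ and $l\gg0$. Then $\Ext^i(H,F)=0$ for $i>0$. So $\Ext^1(K,F)\simeq\Ext^2(F,F)=0$, and the map $\Hom(K,F)\to\Ext^1(F,F)$ is onto. The vanishing implies that the Quot scheme of $H$ is smooth at this quotient, with tangent space $\Hom(K,F)$ \cite[Propositions 2.2.7 and 2.2.8]{HL}, and the surjection is its Kodaira--Spencer map.

Choose a smooth curve through this point, tangent to a preimage of $\xi$. We obtain a smooth pointed curve $(C,0)$ and a $C$-flat sheaf $\bF$ on $C\times\p3$, with fibers $F_s$ and $F_0=F$, such that $\xi$ is the class of
\begin{equation}\label{ks}
0\to F\xrightarrow{\ t\ }\bF/t^2\bF\to F\to0 .
\end{equation}
Here $t$ is a suitable local parameter at $0$. Shrinking $C$, we assume that $t$ is regular on $C$ and vanishes only at $0$.

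\begin{proposition}\label{smoothing}
For all $s\ne0$ in a neighborhood of $0$, the sheaf $F_s$ is an instanton bundle of charge $n$. Hence $[F]\in\partial\cali(n)$.
\end{proposition}

\begin{proof}
Let $p\in\Gamma$. Lift the three generators in \eqref{local} to sections $g_1,g_2,g_3$ of $\bF$ near $(0,p)$. By Nakayama's lemma, they generate $\bF$ there. By flatness, their module of relations restricts at $t=0$ to the module of relations in \eqref{local}. By Nakayama's lemma again, it is generated by a single lift of $(x,y,0)$. So near $(0,p)$, the sheaf $\bF$ is the cokernel of a vector
$$ v=(x+ta,\ y+tb,\ tc) $$
with $a,b,c$ regular functions.

The relation $xg_1+yg_2=-t(ag_1+bg_2+cg_3)$ says that, under \eqref{coords}, the local class of the extension \eqref{ks} is $(a,b,c)|_{\{0\}\times\Gamma}$ up to sign. By Lemma \ref{sigma} and the choice of $\xi$, the function $c$ is a unit at $(0,p)$. Therefore, near $(0,p)$, the vector $v$ has no zeros outside $\{t=0\}$, and $\bF$ is locally free outside $\{t=0\}$.

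At a point $(0,p)$ with $p\notin\Gamma$, the sheaf $\bF$ is locally free by flatness. So $\{0\}\times\p3$ has a neighborhood in which $\bF$ is locally free wherever $t\ne0$. As $\p3$ is proper, we may shrink $C$ so that this neighborhood is all of $C\times\p3$. Then $F_s$ is a vector bundle for $s\ne0$. It has the Chern classes of $F$, and for $s$ near $0$ semicontinuity gives $h^0(F_s(-1))=h^1(F_s(-2))=0$.

Since $F$ is stable, the family defines a morphism from a neighborhood of $0$ to $\calm(n)$, which sends every $s\ne0$ into $\cali(n)$. Thus $[F]\in\overline{\cali(n)}$, and $[F]\notin\cali(n)$ because $F$ is not locally free.
\end{proof}

\begin{theorem}\label{main}
Let $n\ge1$.
\begin{itemize}
\item[(i)] The varieties $\overline{\cald(m,n)}$, $m=1,\dots,n$, are distinct irreducible components of $\partial\cali(n)$. Each has dimension $8n-4$, and so is a divisor in $\overline{\cali(n)}$.
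\item[(ii)] Every point of $\calt(m,n)$, in particular every point of $\cald(m,n)$ and the generic point of $\overline{\cald(m,n)}$, is a smooth point of $\calm(n)$. It represents a stable instanton sheaf $F$, singular exactly along a smooth rational curve of degree $m$, with $\Ext^2(F,F)=0$ and $\dim\Ext^1(F,F)=8n-3$.
\end{itemize}
\end{theorem}

\begin{proof}
The boundary is closed, and by (A) has dimension at most $8n-4$. By Propositions \ref{dim} and \ref{smoothing}, $\overline{\cald(m,n)}$ is one of its irreducible components and has dimension $8n-4$. Being constructible, $\cald(m,n)$ contains a dense open subset of this component. On that subset the singular curve has degree $m$, so different values of $m$ give different components.

Let $[F]\in\calt(m,n)$. By Lemma \ref{stable} and Proposition \ref{xi}, $F$ is a stable instanton sheaf with $\Ext^2(F,F)=0$. Hence $\calm(n)$ is smooth at $[F]$, with tangent space $\Ext^1(F,F)$ \cite[Corollary 4.5.2]{HL}. The only component of $\calm(n)$ through $[F]$ is then $\overline{\cali(n)}$, so this tangent space has dimension $8n-3$.
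\end{proof}

\begin{remark}\label{perrin}
The entries of $v$ generate the ideal $(x,y,t)$, so $\bF$ is a \emph{reduced} deformation in the sense of Perrin \cite{P2}. His necessary conditions for the existence of such a deformation can be recognized in our proof. If $\Gamma$ is a smooth curve of any genus and $Q=L(2)$, the argument of Lemma \ref{sigma} gives the quotient $\omega_\Gamma\otimes L^{-2}$ in place of $\calo_\Gamma$. This bundle has a nowhere vanishing section exactly when $L$ is a theta-characteristic, which is the condition of \cite[Th\'eor\`eme 0.1]{P2}. The obstruction to lifting that section lies in $H^1(N)$, as does the one in \cite[Th\'eor\`eme 0.4]{P2}. For a rational curve and $\deg L=-1$, both conditions are automatic.
\end{remark}

\begin{thebibliography}{JMaT}

\bibitem[AM]{AM} V. Antonelli, F. Malaspina, \emph{$H$-instanton bundles on three-dimensional polarized projective varieties}, arXiv:2007.04164.

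\bibitem[A]{A} I. V. Artamkin, \emph{Deforming torsion-free sheaves on an algebraic surface}, Math. USSR-Izv. \textbf{36} (1991), 449--485.

\bibitem[B]{B} W. Barth, \emph{Some properties of stable rank-2 vector bundles on $\mathbb P_n$}, Math. Ann. \textbf{226} (1977), 125--150.

\bibitem[EV]{EV} D. Eisenbud, A. Van de Ven, \emph{On the normal bundles of smooth rational space curves}, Math. Ann. \textbf{256} (1981), 453--463.

\bibitem[F]{F} D. Faenzi, \emph{Even and odd instanton bundles on Fano threefolds of Picard number one}, Manuscripta Math. \textbf{144} (2014), 199--239.

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[JMaT]{JMaT} M. Jardim, M. Maican, A. S. Tikhomirov, \emph{Moduli spaces of rank 2 instanton sheaves on the projective space}, Pacific J. Math. \textbf{291} (2017), 399--424.

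\bibitem[JMT]{JMT} M. Jardim, D. Markushevich, A. S. Tikhomirov, \emph{New divisors in the boundary of the instanton moduli space}, Mosc. Math. J. \textbf{18} (2018), 117--148. Numbering follows arXiv:1501.00736.

\bibitem[JV]{JV} M. Jardim, M. Verbitsky, \emph{Trihyperk\"ahler reduction and instanton bundles on $\mathbb{CP}^3$}, Compos. Math. \textbf{150} (2014), 1836--1868.

\bibitem[NT]{NT} M. S. Narasimhan, G. Trautmann, \emph{Compactification of $M_{\mathbb P_3}(0,2)$ and Poncelet pairs of conics}, Pacific J. Math. \textbf{145} (1990), 255--365.

\bibitem[P1]{P1} N. Perrin, \emph{Two components of the boundary of the compactification of the variety of instantons}, arXiv:math/9901011.

\bibitem[P2]{P2} N. Perrin, \emph{D\'eformations de fibr\'es vectoriels sur les vari\'et\'es de dimension 3}, arXiv:math/0112199.

\bibitem[T1]{T1} A. S. Tikhomirov, \emph{Moduli of mathematical instanton vector bundles with odd $c_2$ on projective space}, Izv. Math. \textbf{76} (2012), 991--1073.

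\bibitem[T2]{T2} A. S. Tikhomirov, \emph{Moduli of mathematical instanton vector bundles with even $c_2$ on projective space}, Izv. Math. \textbf{77} (2013), 1195--1223.

\end{thebibliography}

\end{document}
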